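\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{Optimal Bounds on Arrangement Effects\\ in Markov Stochastic Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Markov stochastic choice model of Valkanova (2024), the choices of an agent without time pressure are revealed to be immune to item arrangement when they contain no strictly sign-consistent cycle. We determine how large arrangement effects can be when such cycles are present. The bound depends on the weight $\Phi$ of the heaviest cycle, which is observable, and is optimal for every menu size $n$, every $\Phi$ and every distribution of the decision time. Without time pressure, the largest shift in log odds consistent with positive data lies between $\frac23\Phi$ and $(n-2)\Phi$, and both constants are optimal. With stopping probability $\alpha$, the effect stays bounded as the menu grows if and only if $(1-\alpha)e^{\Phi}<1$. We also show that one rearrangement suffices to test reversibility when binary choices are observed, while exactly $\lceil n/2\rceil-1$ are needed when they are not. Finally, we correct the robustness characterization for data with zero probabilities.
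\end{abstract}

\noindent\textit{Keywords}: stochastic choice, choice architecture, time pressure, reversibility.

\section{Introduction}

A retailer who reorders a shelf changes which products are compared with each other. So does a platform that edits its links between related items. Whoever designs or regulates such an environment would like to know, before intervening, how far the resulting choices can move.

\citet{V} studies this issue in the Markov Stochastic Choice (MSC) model, in which the agent wanders through the menu by pairwise comparisons and a rearrangement switches some comparisons off. Her main result (Theorem~1) concerns agents with unlimited time. It states that three properties of the data coincide: all models that explain the data are reversible, no restriction of comparisons alters the choices, and there is no cycle of alternatives along which every odds ratio departs from its binary-menu value in the same direction.

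This result separates a zero effect from a non-zero one. It does not say whether a slight violation of the cycle condition permits only slight manipulation. It does not cover agents in a hurry, and its behavioral test ranges over all restrictions. We address these three points.

Our main result is a bound on arrangement effects. Let $\Phi$ be the total departure in log odds along the heaviest offending cycle, so that $\Phi=0$ is Valkanova's condition. Suppose that the agent's first fixation is distributed like her usual choice, and that she decides after a random number $\tau$ of periods. On a menu of $n$ items, no rearrangement multiplies a choice probability by more than
\[
\E\bigl[e^{\kappa_n(\tau)\Phi}\bigr],\qquad\text{where}\quad \kappa_n(t)=\min\bigl\{t-\ind_{\{2t\ge n\}},\;n-2\bigr\}.
\]
This factor is the best possible for every $n$, every $\Phi$ and every distribution of $\tau$, and the worst case is approached by displaying the menu as a list. There is a matching lower factor, and other initial fixations enter through a multiplicative constant. Without time pressure we also prove a converse with an optimal constant: if the data are positive, some rearrangement of some rationalizing model shifts log odds by at least $\frac23\Phi$.

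We then ask how many experiments reveal whether the true model is reversible. A single one, computed from the data, is enough. If binary choices are unavailable, the exact number is $\lceil n/2\rceil-1$.

Last, we turn to the initial fixation. We extend the characterization of robustness to data collected under time pressure. We also show that the original equivalence can fail in either direction when some probabilities vanish, and we give a characterization that holds for all data.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:restr} contains the bounds and the tests, and Section~\ref{sec:fix} treats the initial fixation. Sections~\ref{sec:lit} and~\ref{sec:concl} discuss earlier work and open questions. All proofs are in the Appendix.

\section{Model}\label{sec:model}

We work with a fixed menu $M$ of $n\ge3$ alternatives and its binary submenus.

\subsection{Stochastic choice functions}

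The data are the probabilities $p_i=p(i,M)$ of choosing $i$ from $M$ and the probabilities $b_{ij}=p(j,\{i,j\})$ of choosing $j$ over $i$, so that $b_{ij}+b_{ji}=1$. We write $p$ for the row vector $(p_i)$ and $S$ for its support. The data are \emph{positive} if all $p_i$ and all $b_{ij}$ are positive. As in \citet{V}, let
\[
\delta_{ij}=p_ib_{ij}-p_jb_{ji}.
\]
For distinct $i,j\in S$, define the \emph{weight}
\begin{equation}\label{eq:w}
w_{ij}=-w_{ji}=\log\frac{p_ib_{ij}}{p_jb_{ji}}\in[-\infty,\infty].
\end{equation}
It has the sign of $\delta_{ij}$ and measures the violation of independence of irrelevant alternatives on the pair.

A \emph{walk} is a sequence of alternatives, and its weight is the sum of the weights of its steps. A \emph{path} is a walk without repetitions. A \emph{cycle} is a closed walk without further repetitions. A cycle is \emph{positive} if $\delta_{ij}>0$ on each of its steps. Such a cycle lies in $S$ and has at least three steps.

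\begin{definition}
The \emph{cycle index} $\Phi$ of the data is the largest weight of a positive cycle, and $\Phi=0$ if there is no such cycle.
\end{definition}

The probabilities $p_i$ cancel around a cycle, whose weight is therefore $\log\prod b_{ij}/b_{ji}$. Thus $\Phi$ is the largest violation of the product rule for binary choices among the cycles singled out by $p$. Condition (iii) of \citet[Theorem~1]{V}, that all sign-consistent cycles have sign zero, is the statement $\Phi=0$.

\subsection{Choice procedure}

An MSC model on $M$ is a pair $\langle Q,\pi\rangle$. The first fixation is drawn from $\pi$, and attention then moves according to the stochastic matrix $Q=(q_{ij})$. \citet{V} assumes that diagonal entries are positive, that the two items of a binary menu can be compared, and that the ratio of $q_{ij}$ to $q_{ji}$ does not depend on the menu. Binary choices made without time pressure reveal this ratio. On $M$, the assumptions thus amount to
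\begin{equation}\label{eq:Q}
q_{ij}=s_{ij}b_{ij}\quad\text{with } s_{ij}=s_{ji}\ge0\quad(i\ne j),\qquad q_{ii}>0 .
\end{equation}
The pair $\{i,j\}$ is \emph{compared} if $s_{ij}>0$. The model is \emph{fully comparable} if all $q_{ij}$ are positive.

A \emph{stopping rule} is a random variable $\tau$ with values in $\{0,1,\dots,\infty\}$, independent of the exploration. The agent chooses the item she is viewing at time $\tau$, so her choice distribution is
\[
\rho(\tau,\pi,Q)=\pi\,\E[Q^\tau],\qquad\text{where}\quad Q^\infty=\lim_{\alpha\to0}\sum_{t\ge0}\alpha(1-\alpha)^tQ^t .
\]
A constant stopping probability $\alpha$ corresponds to the rule $\tau_\alpha$ with $\Pr(\tau_\alpha=t)=\alpha(1-\alpha)^t$. A deadline is a constant $\tau$, and $\tau=\infty$ means that there is no time pressure.

The model \emph{rationalizes} the data if \eqref{eq:Q} holds and $\rho(\infty,\pi,Q)=p$. This implies $pQ=p$. Conversely, if \eqref{eq:Q} holds and $pQ=p$, then $\langle Q,p\rangle$ rationalizes the data, and we say that $Q$ does. The \emph{net flow} from $i$ to $j$ is
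\begin{equation}\label{eq:J}
J_{ij}=p_iq_{ij}-p_jq_{ji}=s_{ij}\delta_{ij},
\end{equation}
and the model is \emph{reversible} if $J=0$.

\section{Comparability restrictions}\label{sec:restr}

A change of presentation makes some pairs harder to compare and others easier. It does not affect which item of a pair tends to win.

\begin{definition}
A \emph{reweighting} of $Q$ is an array $R$ of numbers $r_{ij}=r_{ji}\ge0$, $i\neq j$, with $\sum_{j\ne i}r_{ij}q_{ij}\le1$ for all $i$. It yields the stochastic matrix $Q_R$ with off-diagonal entries $r_{ij}q_{ij}$. A reweighting is a \emph{weak restriction} if $Q_R$ and $Q$ have the same communicating classes. It is a \emph{restriction} if, in addition, all $r_{ij}\in\{0,c\}$ for some $c>0$.
\end{definition}

The last two notions are the weak and the ordinary comparability restrictions of \citet{V}. A restriction is a \emph{list} if the remaining pairs form a path through the whole menu. Given $\tau$ and $\pi$, choices are \emph{robust} to $R$ if $\rho(\tau,\pi,Q_R)=\rho(\tau,\pi,Q)$.

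\subsection{The size of arrangement effects}

Recall that $\kappa_n(t)=\min\{t-\ind_{\{2t\ge n\}},\,n-2\}$, so that $\kappa_n(\infty)=n-2$. Our main result does not require positivity or irreducibility.

\begin{theorem}\label{T1}
Let $Q$ rationalize data with cycle index $\Phi<\infty$. Let $R$ be any reweighting, $\tau$ any stopping rule, and $\pi$ any initial distribution with $\underline a\,p\le\pi\le\overline a\,p$, where $0\le\underline a\le\overline a<\infty$. Then, for all $i\in S$,
\begin{equation}\label{eq:main}
\underline a\;\E\bigl[e^{-\kappa_n(\tau)\Phi}\bigr]\;\le\;\frac{\rho_i(\tau,\pi,Q_R)}{p_i}\;\le\;\overline a\;\E\bigl[e^{\kappa_n(\tau)\Phi}\bigr].
\end{equation}
Both bounds are optimal for every $n\ge3$, every $\Phi\in(0,\infty)$ and every $\tau$. Each is approached arbitrarily closely, with $\pi=p$ and $\underline a=\overline a=1$, by positive data with index $\Phi$, a fully comparable model and a list.
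\end{theorem}
\begin{proof}See Appendix~\ref{app:T1}.\end{proof}

The case $\pi=p$ isolates the effect of arrangement, since the original presentation then produces $p$ under every stopping rule. It describes, for instance, a repeat customer who first looks at what she bought last time.

The shape of $\kappa_n$ has a simple explanation. Each period can add at most $\Phi$ to the distortion. Adding almost the full amount $t$ times in a row requires $t$ consecutive comparisons that lie on different cycles, and this takes $2t+1$ items. One period is therefore lost at $t=\lceil n/2\rceil$. After that the distortion grows again until a path has exhausted the menu.

Since $\kappa_n(t)$ increases with $n$ and equals $t$ once $n\ge 2t+1$, monotone convergence gives the worst case over all menu sizes.

\begin{corollary}\label{cor}
Fix $\Phi\in(0,\infty)$ and let $\pi=p$. The supremum of $\rho_i(\tau,p,Q_R)/p_i$ over all menu sizes, data with index $\Phi$, rationalizing models and restrictions is $\E[e^{\tau\Phi}]$. For a deadline $T$ it equals $e^{T\Phi}$. For stopping probability $\alpha$ it equals
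\[
\frac{\alpha}{1-(1-\alpha)e^{\Phi}}\quad\text{if }(1-\alpha)e^\Phi<1,
\]
and it is infinite otherwise.
\end{corollary}

\citet{V} proposes comparing these two forms of time pressure. In terms of worst-case manipulation they differ sharply. Every deadline caps the effect of arrangement however large the menu is, whereas random stopping does so only when $\alpha>1-e^{-\Phi}$.

\subsection{Choices without time pressure}

For $\tau=\infty$ we can bound odds as well as probabilities, and the bound has a converse. Given positive data, consider all distributions $p'=\rho(\infty,\pi,Q_R)$ such that $\langle Q,\pi\rangle$ rationalizes the data and $R$ is a weak restriction. The \emph{manipulability} of the data is
\[
\Delta=\sup_{p'}\;\max_{i,j}\;\log\frac{p'_i/p'_j}{p_i/p_j}.
\]

\begin{theorem}\label{T2}
For all positive data and all $p'$ as above,
\[
\tfrac23\,\Phi\;\le\;\Delta\;\le\;(n-2)\,\Phi
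\qquad\text{and}\qquad
\max_{A\subseteq M}|p'(A)-p(A)|\le\tanh\frac{(n-2)\Phi}{4}.
\]
Each of the three inequalities is optimal for every $n\ge3$ and every $\Phi>0$. The same statements hold if weak restrictions are replaced by restrictions.
\end{theorem}
\begin{proof}See Appendix~\ref{app:T2}.\end{proof}

For positive data, the equivalence of robustness and the cycle condition in \citet[Theorem~1]{V} is the consequence that $\Delta=0$ if and only if $\Phi=0$.

\begin{example}\label{ex:1}
Take the data of \citet[Example~3]{V} on $M=\{i,j,k,l\}$. Here $p=(0.25,0.28,0.2,0.27)$, each of $j$ and $l$ is chosen over $k$ with probability $0.6$, and all other binary choices are even. Then $e^\Phi=3/2$. By Theorem~\ref{T2}, the largest factor by which odds can be changed lies between $1.31$ and $2.25$. The list $j,i,k,l$ achieves $14/9$. With $\alpha=1/2$ and $\pi=p$, Theorem~\ref{T1} shows that no choice probability rises by a factor above $43/32$. Details are in Appendix~\ref{app:ex}.
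\end{example}

\subsection{Revealing reversibility}

When $\Phi>0$, the data admit both reversible and non-reversible models, and an experiment is needed to tell which kind is the true one. Number the alternatives $1,\dots,n$ in any way and fix $\theta\in[0,1)$. Let $R^*$ put weight $\theta$ on the pairs with $i<j$ and $\delta_{ij}>0$, and weight $1$ on all other pairs.

We also define tests that do not use the data. Let $m=\lceil n/2\rceil-1$ and partition the pairs of $M$ into forests $F_0,\dots,F_m$; Appendix~\ref{app:T3} gives such a partition. Let $R^l$ put weight $\theta$ on $F_l$ and $1$ elsewhere. If $\theta>0$, then $R^*$ and the $R^l$ are weak restrictions of every model.

\begin{theorem}\label{T3}
Let $Q$ rationalize the data, let $\pi=p$, and let $\Pr(\tau\ge1)>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Q$ is reversible;
\item[(ii)] choices are robust to every reweighting;
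\item[(iii)] choices are robust to the single reweighting $R^*$;
\item[(iv)] choices are robust to $R^1,\dots,R^m$.
\end{enumerate}
The number $m=\lceil n/2\rceil-1$ is optimal. An analyst who observes a vector $p$ with full support, but no binary choices, cannot decide reversibility from the choices under fewer than $m$ reweightings. This holds even if she selects them sequentially and knows that the model is fully comparable.
\end{theorem}
\begin{proof}See Appendix~\ref{app:T3}.\end{proof}

For positive data, $\tau=\infty$ and $\theta>0$, the equivalence of (i), (iii) and (iv) does not need $\pi=p$, because every rationalizing $\pi$ gives each communicating class the same mass as $p$ does. In Example~\ref{ex:1}, the order $i<l<j<k$ makes $R^*$ act on the pair $\{i,k\}$ alone. Moving these two items apart is a complete test.

\section{Initial fixation}\label{sec:fix}

So far $p$ has been measured without time pressure. Suppose instead that the analyst observes a full-support distribution $\pi$ of first fixations and the choices $p^\alpha=\rho(\tau_\alpha,\pi,Q)$ made under a stopping probability $\alpha\in(0,1)$. As before, she knows the binary probabilities $b_{ij}$, which we take to be positive. Call a matrix \emph{consistent} if it satisfies \eqref{eq:Q} and generates $p^\alpha$ from $\pi$.

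The initial fixation can then be treated as one more alternative, labeled $0$. Define $w_{ij}$ by \eqref{eq:w} with $p^\alpha$ in place of $p$, and set $w_{0i}=-w_{i0}=\log(\pi_i/p_i^\alpha)$. Let $\Phi^+$ be the largest weight of a cycle in $M\cup\{0\}$ all of whose steps have positive weight, with $\Phi^+=0$ if there is none.

\begin{proposition}\label{P1}
For every consistent $Q$, every reweighting $R$ and every $i\in M$,
\[
\E\bigl[e^{-\kappa_{n+1}(\tau_\alpha+1)\Phi^+}\bigr]\le\frac{\rho_i(\tau_\alpha,\pi,Q_R)}{p^\alpha_i}\le\E\bigl[e^{\kappa_{n+1}(\tau_\alpha+1)\Phi^+}\bigr].
\]
Neither bound can be improved by a factor larger than $e^{\Phi^+}$. The choices of all consistent models are robust to all restrictions if and only if $\Phi^+=0$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:P1}.\end{proof}

The initial fixation also matters without time pressure, when the agent may start at an item that she never chooses. Theorem~1 of \citet{V} is stated without a positivity assumption, but its robustness clause needs one.

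\begin{example}\label{ex:2}
Let $\tau=\infty$.

(a) Let $M=\{1,2,3\}$, let $p$ be uniform, and let $b_{12}=b_{23}=b_{31}=1$. Then $\Phi>0$. Every rationalizing matrix has $q_{12}=q_{23}=q_{31}$ and no other moves. If these entries are positive, deleting a pair destroys the communicating class. A restriction can thus only rescale the off-diagonal entries of $Q$, and choices are robust to all restrictions.

(b) Let $M=\{z,1,2\}$ and $p=(0,\frac12,\frac12)$, with $b_{z1}=b_{z2}=1$ and $b_{12}=\frac12$. All $\delta_{ij}$ vanish, so $\Phi=0$. The data are rationalized by a model that starts at $z$ and whose only moves are $q_{z1}=q_{z2}=\frac14$. Deleting the pair $\{z,1\}$ preserves the communicating classes and changes the choices to $(0,0,1)$. Halving its weight changes them to $(0,\frac13,\frac23)$.
\end{example}

The first failure disappears if comparisons can be weakened without being deleted. The second calls for an additional condition on the data. For $z\notin S$, write $z\Rightarrow y$ if either $y\notin S$ and $b_{zy}>0$, or $y\in S$ and $b_{zy}=1$. A \emph{fork} is an alternative from which two different elements of $S$ can be reached by $\Rightarrow$ steps.

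\begin{theorem}\label{T4}
Let $\tau=\infty$. For arbitrary data, the following are equivalent:
\begin{enumerate}
\item[(i)] the choices of every rationalizing model are robust to every reweighting with strictly positive entries;
\item[(ii)] $\Phi=0$ and there is no fork.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:T4}.\end{proof}

\section{Related literature}\label{sec:lit}

The model, the restrictions and the cycle condition are due to \citet{V}. Her Proposition~3 shows that a compared pair with $\delta_{ij}\neq0$ must lie on a strictly sign-consistent cycle, which is our starting point. Related Markovian choice models are studied by \citet{RU} and \citet{CMMR}. In the latter, binary choices that satisfy the product rule make the process reversible and its stationary distribution independent of how the menu is explored.

The closest quantitative results come from nonequilibrium statistical physics, where the weight of a cycle is called its affinity \citep{S} and a reweighting is a change of kinetic barriers. \citet{MN} bound the ratio of two stationary probabilities by the extreme weights of the paths that join the two states, and they approach these bounds by concentrating the chain on a tree. \citet{LDB} extend the bounds to catalytic networks. Lemma~\ref{L3}(a) below is the Maes--Neto\v cn\'y bound. Combined with Valkanova's Proposition~3, it would give the upper estimate $(n-1)\Phi$ for long-run log odds in irreducible models. To our knowledge, the optimal constants, the exact bound for general stopping rules and the extremal family are new.

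\citet{OGH} bound the derivative of stationary log odds with respect to a single barrier by $\tanh(F/4)$, where $F$ is the largest affinity of any cycle through the perturbed pair. They also treat infinitesimal changes of several barriers. We allow finite changes of all barriers and use only cycles aligned with the net flows, which choice data identify. Such cycles are also used by \citet{PBS} to bound current fluctuations. Recent work on finite perturbations derives linear relations among stationary probabilities \citep{BS,BT}.

\citet{FKV} study tests of detailed balance based on reciprocal measurements in chemical networks. Theorem~\ref{T3} relies on a different observable, the choice distribution after a rearrangement. Our proofs borrow three standard tools: the time-reversal formula \eqref{eq:FK}, Walecki's decomposition of the complete graph \citep[see][]{A}, and the $\tanh$ inequality between total variation and Hilbert's projective metric \citep[see][]{RKW}.

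\section{Conclusion}\label{sec:concl}

A single observable number, the cycle index, governs how much an MSC agent can be influenced by the arrangement of a menu. We have found the optimal bound in terms of this number for every menu size and stopping rule, along with the number of experiments needed to test reversibility.

Two questions remain open. For data collected under time pressure, Proposition~\ref{P1} determines the worst case only up to a factor $e^{\Phi^+}$. In addition, for finite stopping rules our extremal lists use a factor $c>1$, as Valkanova's definition permits: attention released from the deleted pairs goes to the remaining ones. If all $r_{ij}\le1$, Theorem~\ref{T1} still applies, but we have not determined whether it remains optimal under time pressure.

\appendix
\section{Proofs}

\subsection{Auxiliary results}

A \emph{circulation} is an antisymmetric array $f$ with $\sum_jf_{ij}=0$ for all $i$. Its net flow out of any set is zero. By \eqref{eq:J}, $pQ_R=p$ holds exactly when $(r_{ij}J_{ij})$ is a circulation.

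\begin{lemma}\label{L1}
In a circulation $f$, every pair with $f_{ij}>0$ lies on a cycle along which $f$ is positive.
\end{lemma}
\begin{proof}
Let $A$ be the set of points reachable from $j$ by steps with $f>0$. No such step leaves $A$. If $i\notin A$, then $f_{ji}<0$ makes the net flow out of $A$ negative, which is impossible.
\end{proof}

In particular, $\Phi=0$ forces every rationalizing model to be reversible. Conversely, given a positive cycle, set $s_{ij}=s_{ji}=\eta/\delta_{ij}$ on its steps $(i,j)$ and $s=0$ elsewhere, with $\eta>0$ small. Then $J$ is a flow of size $\eta$ around the cycle. This matrix rationalizes the data and is not reversible. We call it the \emph{cycle model}.

The next lemma is the source of the function $\kappa_n$.

\begin{lemma}\label{L2}
Consider a simple graph on $N\ge2$ vertices with real weights $w_{ij}=-w_{ji}$ on its edges. Call a step \emph{forward} if its weight is positive. Suppose that every forward step lies on a cycle of forward steps, and that every such cycle has weight at most $\Phi\ge 0$. Then:
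\begin{enumerate}
\item[(a)] every walk $\gamma$ with at most $t$ steps has $|w(\gamma)|\le(t-\ind_{\{2t\ge N\}})\Phi$;
\item[(b)] every path $\gamma$ has $|w(\gamma)|\le(N-2)\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) is part (a) with $t=N-1$. Reversing a walk negates its weight, so it suffices to bound $w(\gamma)$ from above. Every step has weight at most $\Phi$, so $w(\gamma)\le t\Phi$. It remains to show that $w(\gamma)>(t-1)\Phi$, with $t\ge1$, implies $N\ge2t+1$.

Such a walk has exactly $t$ steps, say $\gamma=(v_0,\dots,v_t)$. Each step is forward, and any two steps have total weight above $\Phi$. Hence no forward cycle contains two steps of $\gamma$. In particular $\gamma$ is a path, since a repeated vertex would produce such a cycle.

A \emph{return} is a path of forward steps from some $v_d$ to some $v_a$ with $a<d$, whose interior avoids $\gamma$. Together with $v_a,\dots,v_d$ it forms a forward cycle. Every return therefore has $d=a+1$.

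Fix $k\in\{1,\dots,t\}$. By hypothesis there is a forward path from $v_k$ to $v_{k-1}$. Cut it at its visits to $\gamma$. One of the pieces leads from an index at least $k$ to an index at most $k-1$. This piece is a return, so it leads from $v_k$ to $v_{k-1}$. The step $(v_k,v_{k-1})$ is not forward, so the piece has an interior vertex $y_k\notin\gamma$.

Suppose that $y_k=y_l$ for some $k<l$. Follow the $l$-th piece from $v_l$ to $y_l$, and then the $k$-th piece from $y_k$ to $v_{k-1}$. Erasing loops leaves a return from $v_l$ to $v_{k-1}$, which is impossible as $l-(k-1)\ge2$. So $y_1,\dots,y_t$ are distinct, and $N\ge(t+1)+t$.
\end{proof}

\begin{lemma}\label{L3}
Let $P$ be a stochastic matrix on a finite set such that $P_{ij}>0$ if and only if $P_{ji}>0$, and let $\mu$ be a positive vector. For $P_{ij}>0$ put $w_{ij}=\log(\mu_iP_{ij}/\mu_jP_{ji})$, and consider only walks along such pairs. Given a distribution $\pi$, let $h^t_i=(\pi P^t)_i/\mu_i$. Define the \emph{value} of a walk $\gamma$ that starts at $k$ as $(\pi_k/\mu_k)e^{w(\gamma)}$.
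\begin{enumerate}
\item[(a)] Let $\nu$ be the stationary distribution of a communicating class $C$, and let $g=\nu/\mu$. For all $k,i\in C$ there is a path $\gamma$ from $k$ to $i$ with $g_i/g_k\le e^{w(\gamma)}$.
\item[(b)] For $t\le\infty$, $h_i^t$ lies between the least and the greatest value of a path ending at $i$.
\item[(c)] For $t<\infty$, $h^t_i$ lies between the least and the greatest value of a walk with at most $t$ steps ending at $i$.
\end{enumerate}
Paths and walks with no steps are included.
\end{lemma}
\begin{proof}
All classes are closed, because $P_{ij}>0$ implies $P_{ji}>0$.

(a) Call a step $(x,y)$ good if $\nu_xP_{xy}\ge\nu_yP_{yx}>0$. A good step has $g_y/g_x\le e^{w_{xy}}$. Let $A$ be the set reachable from $k$ by good steps. If $A\ne C$, then some step leaves $A$, and every such step carries negative net flow under $\nu$. This contradicts stationarity, so $i\in A$.

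(b) On the class $C$ of $i$ we have $\min_{k\in C}(\pi_k/\nu_k)\,\nu\le\pi\le\max_{k\in C}(\pi_k/\nu_k)\,\nu$. These inequalities persist when $\pi$ is replaced by $\pi P^t$, including for $t=\infty$. So $h^t_i$ lies between the extremes of $(\pi_k/\mu_k)\,g_i/g_k$ over $k\in C$. For the upper bound, apply (a). For the lower bound, apply (a) from $i$ to $k$ and reverse the path.

(c) We have $h^{t+1}_i=\sum_jP_{ij}e^{w_{ji}}h_j^t$, where $w_{ii}=0$. If $X$ is the chain with matrix $P$ started at $i$, iteration gives
\begin{equation}\label{eq:FK}
h^t_i=\E\Bigl[\frac{\pi_{X_t}}{\mu_{X_t}}\exp\sum_{s=0}^{t-1}w_{X_{s+1}X_s}\Bigr].
\end{equation}
This is an average of the values of the walks $(X_t,\dots,X_0)$, from which idle periods can be dropped.
\end{proof}

\begin{lemma}\label{L4}
Let $P$ be a stochastic matrix with positive diagonal, and let $\Pr(\tau\ge1)>0$. Then $p\,\E[P^\tau]=p$ if and only if $pP=p$.
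\end{lemma}
\begin{proof}
By Gershgorin's theorem, every eigenvalue $\lambda\ne1$ of $P$ has $|\lambda|<1$. The eigenvalue $1$ is semisimple because the powers of $P$ are bounded. Write $p=u+v$, where $uP=u$ and $v$ lies in the invariant subspace of the other eigenvalues. On this subspace $P^\infty$ vanishes, and $\E[P^\tau]$ has the eigenvalues $\sum_{t<\infty}\Pr(\tau=t)\lambda^t$, all of modulus less than $1$. Both conditions are therefore equivalent to $v=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{app:T1}

\subsubsection{The bounds}

Since $pQ=p$, no transition of $Q$ leaves $S$, and the same is true of $Q_R$. As $\pi\le\overline a\,p$, the process stays in $S$.

Let $G$ be the graph on $M$ whose edges are the pairs within $S$ that $Q$ compares. On such a pair, $J_{ij}$ has the sign of $w_{ij}$. By Lemma~\ref{L1}, every step of $G$ with positive weight lies on a positive cycle in $G$. Since $\Phi<\infty$, all weights on $G$ are finite, so $b_{ij}\in(0,1)$ on its edges. Thus $G$ satisfies the hypotheses of Lemma~\ref{L2} with $N=n$.

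Apply Lemma~\ref{L3} to $P=Q_R$ on $S$, with $\mu=p$. By \eqref{eq:Q} and the symmetry of $R$, the weights of that lemma are those of \eqref{eq:w}, and its walks are walks in $G$. For finite $t$, Lemmas~\ref{L3}(c) and~\ref{L2}(a) give
\[
\underline a\,e^{-(t-\ind_{\{2t\ge n\}})\Phi}\le h^t_i\le\overline a\,e^{(t-\ind_{\{2t\ge n\}})\Phi}.
\]
For all $t\le\infty$, Lemmas~\ref{L3}(b) and~\ref{L2}(b) give $\underline a\,e^{-(n-2)\Phi}\le h^t_i\le\overline a\,e^{(n-2)\Phi}$. Take the better bound for each $t$ and average over $\tau$ to obtain \eqref{eq:main}.

\subsubsection{Optimality}\label{app:opt}

Take $\sigma=1$ for the upper bound and $\sigma=-1$ for the lower bound. Let $M=\{1,\dots,n\}$ and $0<\varepsilon<\Phi/3$, and set
\[
\lambda=\sigma(\Phi-2\varepsilon),\qquad K=\frac{e^\lambda-1}{e^{\sigma\varepsilon}-1}>0 .
\]
Note that $K\to\infty$ as $\varepsilon\to0$.

\textbf{Step 1: the data.} Prescribe the weights
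\[
w_{k,k+1}=\sigma\varepsilon,\qquad w_{k+2,k}=\lambda,\qquad w_{ij}=0\ \text{ if }|i-j|\ge3 .
\]
For any $p$ with full support, \eqref{eq:w} determines positive binary probabilities with these weights. Let $\sigma=1$. A positive cycle can move upward only by steps $k\to k+1$. On the way from its least to its greatest element it therefore visits every element in between, and it must then return in a single step. So the positive cycles are the triangles $k\to k+1\to k+2\to k$, each of weight $\Phi$. For $\sigma=-1$ they are the reversed triangles. In both cases the cycle index is $\Phi$.

\textbf{Step 2: the model.} Let $\hat p_k=p_k$ for $1\le k\le n-2$, and $\hat p_k=0$ otherwise. Set
\[
q_{k,k+2}=\eta,\qquad q_{k+1,k}=\eta K\,\frac{\hat p_{k-1}+\hat p_k}{p_{k+1}},\qquad q_{ij}=\eta\ \text{ if }i\ge j+3,
\]
and define the opposite entries by \eqref{eq:Q}. For small $\eta>0$ this is a fully comparable model. From $J_{ij}=p_jq_{ji}(e^{w_{ij}}-1)$ we get
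\[
J_{k+2,k}=\eta(e^\lambda-1)p_k,\qquad J_{k,k+1}=\eta(e^\lambda-1)(\hat p_{k-1}+\hat p_k),
\]
and $J_{ij}=0$ for $|i-j|\ge3$. Thus $J$ is a sum of flows around the triangles, and $Q$ rationalizes the data.

\textbf{Step 3: the list.} Let $x_0,\dots,x_{n-1}$ consist of the numbers with the parity of $n$ in increasing order, followed by the other numbers in increasing order. Put $W_t=\sum_{s<t}w_{x_{s+1}x_s}$. Every term of this sum equals $\lambda$, except at the junction of the two runs. The junction is the $\lceil n/2\rceil$-th step. For $n\ge4$ it goes from $n$ to a number at most $n-3$ and contributes $0$. For $n=3$ it goes from $3$ to $2$ and contributes $\sigma\varepsilon$. Hence
\begin{equation}\label{eq:W}
W_t\to\sigma\kappa_n(t)\Phi\quad\text{as }\varepsilon\to0,\qquad 0\le t\le n-1 .
\end{equation}
Under a restriction to this list, net flows vanish in the long run, so the stationary distribution satisfies
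\begin{equation}\label{eq:list}
\nu_{x_s}=\frac{p_{x_s}e^{-W_s}}{\sum_up_{x_u}e^{-W_u}} .
\end{equation}

\textbf{Step 4: the limit.} Now choose $p_{x_s}$ proportional to $K^s$. Then $q_{x_sx_{s+1}}=\eta$ for all $s$. For $n\ge4$ this is immediate, and for $n=3$ we have $q_{32}=\eta Kp_1/p_3=\eta$. Restrict $Q$ to the list with $c=(1-K^{-1/2})/\eta$. The restricted chain advances along the list with probability $1-K^{-1/2}$ and retreats with probability at most $e^\Phi/K$. For small $\varepsilon$ it is stochastic and irreducible, so this is a restriction.

As $\varepsilon\to0$, the restricted chain converges to the deterministic motion that runs along the list and stays at its end. Let $\pi=p$. For each finite $t$, \eqref{eq:FK} and \eqref{eq:W} give $h^t_{x_0}\to e^{\sigma\kappa_n(t)\Phi}$. Since $p_{x_{n-1}}\to1$, \eqref{eq:list} gives the same limit for $t=\infty$. All $h^t_{x_0}$ are at most $e^{(n-2)\Phi}$, so dominated convergence yields
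\[
\rho_{x_0}(\tau,p,Q_R)/p_{x_0}\to\E\bigl[e^{\sigma\kappa_n(\tau)\Phi}\bigr].
\]

\subsection{Proof of Theorem~\ref{T2}}\label{app:T2}

\textbf{Upper bounds.} With positive data, every communicating class $C$ is closed. A weak restriction preserves the classes, so $p'(C)=\pi(C)=p(C)$. Let $h=p'/p$ and $H_C=\max\{|C|-2,0\}\,\Phi$.

Lemma~\ref{L3}(a), together with Lemma~\ref{L2}(b) applied to the pairs that $Q$ compares within $C$, gives $h_i/h_j\le e^{H_C}$ for $i,j\in C$. The $p$-average of $h$ over $C$ is $1$, so also $|\log h_i|\le H_C$. For $i$ and $j$ in different classes $C$ and $C'$, it follows that $\log(h_i/h_j)\le H_C+H_{C'}\le(n-2)\Phi$. Hence $\Delta\le H$, where $H=(n-2)\Phi$.

The odds of any set $A$ therefore change by a factor of at most $e^H$. Consequently
\[
|p'(A)-p(A)|\le\max_{x>0}\Bigl(\frac{xe^H}{1+xe^H}-\frac{x}{1+x}\Bigr)=\tanh\frac H4,
\]
where the maximum is attained at $x=e^{-H/2}$.

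\textbf{Lower bound.} Let $\Phi>0$. Take the cycle model of a positive cycle with weight $\Phi$ and $k\ge3$ steps, and let $\pi=p$. Deleting the lightest pair of the cycle is a restriction. It leaves a path $\gamma$ with $w(\gamma)\ge(1-1/k)\Phi\ge\frac23\Phi$. Long-run net flows vanish on a path, so the log odds of its last element against its first rise by exactly $w(\gamma)$.

\textbf{Optimality.} Use Steps 1--3 of Appendix~\ref{app:opt} with $\sigma=1$, and restrict to the list with $c=1$. These steps allow any $p$ with full support. By \eqref{eq:list}, the log odds of $x_0$ against $x_{n-1}$ rise by $W_{n-1}$, which tends to $H$. If we also let $p$ concentrate on $\{x_0,x_{n-1}\}$ with $p_{x_0}/p_{x_{n-1}}=e^{-H/2}$, then $p'_{x_0}-p_{x_0}$ tends to $\tanh(H/4)$.

For the constant $\frac23$, take $w_{12}=w_{23}=w_{31}=\Phi/3$, and $w_{ij}=1$ whenever $i<j$ and $j\ge4$. The triangle is the only positive cycle. By Lemma~\ref{L1}, rationalizing models compare no pair outside it. Every path in the triangle has weight at most $\frac23\Phi$, so the argument for the upper bound gives $\Delta\le\frac23\Phi$.

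All the constructions above use restrictions, which proves the last sentence of the theorem.

\subsection{Proof of Theorem~\ref{T3}}\label{app:T3}

We first give the forests. For even $n$, identify $M$ with $\mathbb Z_n$. Let $F_l$ consist of the pairs whose sum is $2l$ or $2l+1$ modulo $n$, for $0\le l<n/2$. Then $F_l$ is the path $l,\,l+1,\,l-1,\,l+2,\dots,l+n/2$. For odd $n$, carry out this construction on $n+1$ points and delete one of them.

\textbf{(i) $\Rightarrow$ (ii).} If $J=0$, then $pQ_R=p$ for every $R$. Clearly (ii) implies (iii) and (iv).

For the remaining implications, let $R$ have weight $\theta$ on a set $F$ of pairs and weight $1$ elsewhere. Then $Q_R$ has positive diagonal. If choices are robust to $R$, Lemma~\ref{L4} shows that $(r_{ij}J_{ij})$ is a circulation. Subtracting it from $J$ and dividing by $1-\theta$, we see that the part of $J$ on $F$ is a circulation.

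\textbf{(iii) $\Rightarrow$ (i).} On the pairs weakened by $R^*$, positive flow runs only from lower to higher numbers. By Lemma~\ref{L1}, this part of $J$ is zero. On the other pairs, \eqref{eq:J} shows that positive flow runs only from higher to lower numbers. Lemma~\ref{L1} then gives $J=0$.

\textbf{(iv) $\Rightarrow$ (i).} By Lemma~\ref{L1}, a circulation on a forest is zero. So $J$ vanishes on $F_1,\dots,F_m$. It is then a circulation on $F_0$ and vanishes there too.

\textbf{Optimality.} Consider a procedure that uses fewer than $m$ reweightings. Let $\tilde R^1,\dots,\tilde R^k$, with $k<m$, be those it selects when every observed outcome equals $p$. Let $\tilde R^0$ have all weights equal to $1$.

Antisymmetric arrays $f$ form a space of dimension $n(n-1)/2$. Requiring $(\tilde r^l_{ij}f_{ij})$ to be a circulation imposes at most $n-1$ independent linear conditions for each $l$. Since $(k+1)(n-1)\le m(n-1)<n(n-1)/2$, some $f\ne0$ meets the conditions for all $l=0,\dots,k$. Scale it so that all $|f_{ij}|<1$, and define two matrices by
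\[
q_{ij}=\eta/p_i,\qquad \tilde q_{ij}=\eta(1+f_{ij})/p_i\qquad(i\ne j).
\]
For small $\eta$, both are fully comparable models, with binary probabilities given by their own transition ratios, and each $\tilde R^l$ is a reweighting of both. Their net flows are $0$ and $2\eta f$. So $p$ is stationary for both under every $\tilde R^l$, and the procedure observes the same outcomes in the two cases. Only the first model is reversible.

\subsection{Proof of Proposition~\ref{P1}}\label{app:P1}

Let $Q$ be consistent, and define $J$ by \eqref{eq:J} with $p^\alpha$ in place of $p$. The identity $p^\alpha=\alpha\pi+(1-\alpha)p^\alpha Q$ shows that $p^\alpha$ has full support and that
\[
\alpha(p_i^\alpha-\pi_i)+(1-\alpha)\sum_jJ_{ij}=0\qquad(i\in M).
\]
Hence $f_{ij}=(1-\alpha)J_{ij}$ and $f_{i0}=-f_{0i}=\alpha(p^\alpha_i-\pi_i)$ define a circulation on $M\cup\{0\}$. Consider the graph formed by the compared pairs and all pairs $\{0,i\}$. On its edges, $f$ has the sign of $w$. By Lemma~\ref{L1}, this graph satisfies the hypotheses of Lemma~\ref{L2} with $N=n+1$ and $\Phi^+$ in place of $\Phi$.

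Apply Lemma~\ref{L3} with $P=Q_R$ and $\mu=p^\alpha$. The value of a walk $\gamma$ is the exponential of the weight of the walk obtained by placing $0$ in front of it. This adds one step and turns paths into paths. Therefore $|\log h_i^t|\le\kappa_{n+1}(t+1)\Phi^+$, and averaging over $\tau_\alpha$ proves the bounds.

In the examples of Appendix~\ref{app:opt} we have $\pi=p=p^\alpha$ and $\Phi^+=\Phi$. Since $\kappa_{n+1}(t+1)\le\kappa_n(t)+1$, these examples come within a factor $e^{\Phi^+}$ of the bounds in the limit.

If $\Phi^+=0$, the bounds give robustness. Now let $\Phi^+>0$. If $p^\alpha\ne\pi$, set all $r_{ij}=c$. As $c\to0$ the choices tend to $\pi$, so they are not robust. If $p^\alpha=\pi$, all $w_{0i}$ vanish, so $M$ contains a positive cycle. Its cycle model is consistent. Deleting one pair of the cycle is a restriction under which $\pi$ is no longer stationary, and by Lemma~\ref{L4} the choices change.

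\subsection{Proof of Theorem~\ref{T4}}\label{app:T4}

\textbf{(ii) $\Rightarrow$ (i).} Let $\langle Q,\pi\rangle$ rationalize the data, and let $R$ have strictly positive entries. Then $Q$ and $Q_R$ allow the same moves between distinct alternatives. Since $\Phi=0$, we have $J=0$, so $p$ is stationary for both. Its support $S$ is a union of closed classes. It suffices to show that each of these classes receives the same long-run mass under both matrices.

This is clear for mass that starts in $S$. Let $z\notin S$ and $\pi_z>0$. From $z$ the process enters $S$ with probability one under $Q$, because long-run choices lie in $S$. The same holds under $Q_R$, since this property depends only on which moves are possible.

If $x\notin S$, $y\in S$ and $q_{xy}>0$, then $q_{yx}=0$ forces $b_{xy}=1$. So every move up to the entry into $S$ is a $\Rightarrow$ step. As $z$ is not a fork, the point of entry is unique, and it is the same for both matrices.

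\textbf{(i) $\Rightarrow$ (ii).} If $\Phi>0$, take a cycle model with $\pi=p$. It is not reversible, so by Theorem~\ref{T3} its choices are not robust to $R^*$ with $\theta=\frac12$.

Suppose that there is a fork. Take $\Rightarrow$ paths from it to distinct $i,j\in S$, and let $z$ be the last point of the first path that lies on the second. From $z$ onward the two paths share only $z$. Let $Q$ compare exactly the consecutive pairs of these two branches, each with the same small $s_{xy}>0$. All elements of $S$ are absorbing. From $z$ the process is absorbed at $i$ or $j$, each with positive probability. Let $u$ be the distribution of the absorption point, and let $e_z$ be the unit mass at $z$. For small $\varepsilon>0$, $\pi=p+\varepsilon(e_z-u)$ is a distribution, and $\langle Q,\pi\rangle$ rationalizes the data.

Now give weight $\theta>0$ to the first pair of the branch leading to $i$, and weight $1$ to all other pairs. For $\theta=0$, the process started at $z$ would be absorbed at $j$ in finite time with probability one. By continuity of finite-time probabilities, the probability of absorption at $j$ tends to one as $\theta\to0$. The choice probability of $i$ therefore tends to $p_i-\varepsilon u_i<p_i$, and (i) fails.

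\section{Examples}

\subsection{Details on Example~\ref{ex:1}}\label{app:ex}

The steps with positive weight are given by
\[
e^{w_{ik}}=\tfrac54,\quad e^{w_{kj}}=\tfrac{15}{14},\quad e^{w_{kl}}=\tfrac{10}9,\quad e^{w_{ji}}=\tfrac{28}{25},\quad e^{w_{jl}}=\tfrac{28}{27},\quad e^{w_{li}}=\tfrac{27}{25}.
\]
The positive cycles are $(i,k,j)$, $(i,k,l)$ and $(i,k,j,l)$, and each has weight $\log\frac32$. The sum of their cycle models' intensities $s$ gives a fully comparable rationalizing model. Restricting it to the list $j,i,k,l$ yields $p'=(2,2,2,3)/9$. The odds of $l$ against $j$ then rise from $27/28$ to $3/2$, that is, by the factor $14/9$.

Finally, $\kappa_4(t)$ equals $0$ for $t=0$, $1$ for $t\in\{1,2\}$, and $2$ for $t\ge3$. With $\alpha=\frac12$, the upper bound in \eqref{eq:main} is $\frac12+\frac38\cdot\frac32+\frac18\cdot\frac94=\frac{43}{32}$.

\end{document}
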